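\documentclass{article}
\usepackage{theorem,amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}

\begin{document}
\title{Polynomial upper and lower bounds for the maximum modulus of solutions of the Navier-Stokes system in three-dimensional domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the maximum modulus of stationary Navier-Stokes flows in three-dimensional polyhedral and Lipschitz
domains. The known exponential dependence on the Reynolds number is replaced by a quadratic one, times a factor
which involves only a weak norm of the normal boundary velocity. For axially symmetric flows the bound is
polynomial without this factor. An example in a cube and in a cylinder shows that a positive power of the
Reynolds number is unavoidable.
\end{abstract}

\section{Introduction}

We study the size of the velocity $v$ in the problem
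\begin{equation} \label{a1}
-\nu\,\Delta v+(v\cdot\nabla)\,v+\nabla p=0,\quad \nabla\cdot v=0\ \mbox{ in }\Omega,\quad v|_{\partial\Omega}=\phi ,
\end{equation}
where $\nu>0$ and $M=\|\phi\|_{L_\infty(\partial\Omega)}$ is finite. The bounded domain $\Omega\subset{\mathbb R}^3$
is either a Lipschitz domain with connected boundary or a domain of polyhedral type in the sense of \cite{MR},
that is, locally $C^2$-diffeomorphic to a polyhedron. The boundary of a polyhedron is understood to be a
two-dimensional manifold. Thus in both cases $\Omega$ is bi-Lipschitz equivalent to a half-space near each
boundary point.

For the Stokes problem
\begin{equation} \label{a2}
-\Delta w+\nabla q=0,\quad \nabla\cdot w=0\ \mbox{ in }\Omega,\quad w|_{\partial\Omega}=\phi ,
\end{equation}
the bound
\begin{equation} \label{a3}
\|w\|_{L_\infty(\Omega)}\le c\,M
\end{equation}
is due to Maz'ya and Plamenevski\u{\i} \cite{MP} in the polyhedral case and to Shen \cite{Shen} in the Lipschitz
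case. Maximum modulus estimates for (\ref{a1}) were obtained by Solonnikov \cite{Sol} in smooth domains, by
Maz'ya and Rossmann \cite{MR} in domains of polyhedral type, and by Russo \cite{Russo} in Lipschitz domains.
The estimate of \cite{MR} reads
\begin{equation} \label{a4}
\|v\|_{L_\infty(\Omega)}\le c_0\,M\,e^{c_1M/\nu}.
\end{equation}
Its proof represents $w$ as a curl, and so it applies when the flux of $\phi$ through each component of
$\partial\Omega$ is zero.

Our purpose is to lower the growth of (\ref{a4}) in the Reynolds number $M/\nu$. Theorem \ref{t1}, which also
admits small fluxes, gives
\begin{equation} \label{a5}
\|v\|_{L_\infty(\Omega)}\le c_0\,M\,\Big(1+\frac M\nu\Big)^2
 \exp\Big(\frac{c_1}{\nu}\,\|\phi\cdot n\|_{L_2(\partial\Omega)}\Big),
\end{equation}
and in fact the same bound with a weaker norm of $\phi\cdot n$. This contains (\ref{a4}), and it is polynomial for
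impermeable walls, for instance in the driven cavity problem. For axially symmetric flows with swirl,
Theorem \ref{t2} removes the exponential factor, however large $\phi\cdot n$ may be:
\begin{equation} \label{a6}
\|v\|_{L_\infty(\Omega)}\le c\,M\,\Big(1+\frac M\nu\Big)^8 .
\end{equation}
One may then ask whether $v$ satisfies (\ref{a3}) with a constant independent of $\nu$. Theorem \ref{t3} shows
that it does not. For every $\gamma<1/4$ and all small $\nu$, we construct solutions in a cube, and axially
symmetric solutions in a cylinder, such that
\[
M\le1,\qquad \|v\|_{L_\infty(\Omega)}\ge c\,\nu^{-\gamma}.
\]
Hence the best constant for axially symmetric flows in a cylinder lies between two positive powers of the Reynolds
number. We do not claim that the exponents are sharp. We also leave open whether the exponential factor in
(\ref{a5}) can be dropped for flows without symmetry.

The proof of (\ref{a5}) keeps the outline of \cite{Sol,MR}: one subtracts a solenoidal extension of $\phi$ and
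estimates the Dirichlet integral of the remainder. Extensions of tangential data supported in a layer of width
$\nu/M$ are familiar from the dissipation bounds of Doering and Constantin \cite{DC} and Wang \cite{Wang}; for
plane Lipschitz domains see Brown, Perry and Shen \cite{BPS}. We construct such extensions for general data and
average them over dyadic widths, which is a discrete form of Hopf's cut-off \cite{Hopf}. For (\ref{a6}) we cut off
along level sets of the stream function of the solution. This is a quantitative substitute for Bernoulli's law,
which underlies the arguments by contradiction of Amick \cite{Amick}, Korobkov, Pileckas and Russo \cite{KPR} and
Zhang \cite{Zhang}. The last two papers allow arbitrary fluxes, but their method gives no explicit bound. The
example is a Burgers vortex \cite{Burgers} whose rotation is stopped in thin suction layers at two opposite faces.

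\section{Auxiliary results for the linear Stokes system}

We write $d(x)=\mbox{dist}(x,\partial\Omega)$ and $\|\cdot\|_s$ for the norm in $L_s(\Omega)$. The space of
solenoidal fields in $\mathring W^{1,2}(\Omega)^3$ is denoted by ${\cal H}$. In Sections 2--4 the constants depend
only on $\Omega$. The bi-Lipschitz charts give Hardy's inequality $\|u/d\|_2\le c\|\nabla u\|_2$ in
$\mathring W^{1,2}(\Omega)$. They also show that the set $\{d<h\}$ has volume at most $ch$ and that a ball of
radius $h$ meets $\partial\Omega$ in a set of area at most $ch^2$.

We use the following two known results. For domains of polyhedral type, see \cite[Cor.~9.2, Th.~6.1]{MP} and
\cite[Sect.~2]{MR}. For Lipschitz domains, see \cite{Shen} and \cite{BS}.
\begin{itemize}
\item[(A)] If $\phi\in L_\infty(\partial\Omega)^3$ has zero total flux, then (\ref{a2}) has a solution which
satisfies (\ref{a3}) and attains the values $\phi$ nontangentially almost everywhere.
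\item[(B)] For a matrix function $F\in L_2(\Omega)$, let $W\in{\cal H}$ be defined by
$\int_\Omega\nabla W:\nabla Z\,dx=\int_\Omega F:\nabla Z\,dx$ for all $Z\in{\cal H}$. There is a number $s>3$ such
that $\|\nabla W\|_s\le c\|F\|_s$ whenever $F\in L_s(\Omega)$.
\end{itemize}
The field $w$ in (A) is bounded and solenoidal, so
\begin{equation} \label{b1}
\int_\Omega w\cdot\nabla\chi\,dx=\int_{\partial\Omega}\chi\,\phi\cdot n\,d\sigma
 \quad\mbox{for }\chi\in C^\infty({\mathbb R}^3).
\end{equation}
Interior estimates give, for a suitable normalization of $q$,
\begin{equation} \label{b2}
|\nabla^kw|\le c_k\,M\,d^{-k},\qquad |q|\le c\,M\,d^{-1}.
\end{equation}
Here the bound for $q$ follows by integrating $|\nabla q|\le cMd^{-2}$ along nontangential paths.

\begin{Le} \label{l1}
Let $|F|\le|U|^2+b^2$, where $U\in\mathring W^{1,2}(\Omega)^3$ and $b$ is a constant. Then the field $W$ in
{\em (B)} satisfies $\|W\|_\infty\le c\,(\|\nabla U\|_2^2+b^2)$.
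\end{Le}

P r o o f. The map $F\mapsto\nabla W$ is bounded in $L_2$ and in $L_s$. By real interpolation it is bounded in the
Lorentz space $L_{3,1}$. Since $|x|^{-2}\in L_{3/2,\infty}({\mathbb R}^3)$, we get
\[
|W(x)|\le c\int_\Omega\frac{|\nabla W(\xi)|}{|x-\xi|^2}\,d\xi\le c\,\|F\|_{L_{3,1}}
 \le c\,\big(\|U\|^2_{L_{6,2}}+b^2\big).
\]
It remains to use the imbedding $\|U\|_{L_{6,2}}\le c\|\nabla U\|_2$ (see \cite{Peetre}). \hfill $\Box$\\

The normal component of the data will be measured by the norm
\[
[g]=\sup\Big\{\int_{\partial\Omega}g\,\chi\,d\sigma:\ \chi\in C^\infty({\mathbb R}^3),\
 \int_{\partial\Omega}|\nabla\chi|\,d\sigma\le1\Big\}.
\]
If $g$ has mean value zero on every component of $\partial\Omega$, then the Sobolev-Poincar\'e inequality for
$W^{1,1}$ on these two-dimensional Lipschitz manifolds yields
\begin{equation} \label{b3}
[g]\le c\,\|g\|_{L_2(\partial\Omega)} .
\end{equation}
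Let $\eta_h$ be the convolution of the characteristic function of $\{d<3h/4\}$ with a radial mollifier of radius
$h/4$. Then $\eta_h=1$ for $d\le h/2$, $\eta_h=0$ for $d\ge h$, and $|\nabla^k\eta_h|\le c_kh^{-k}$.

The next lemma cuts off $w$ at distance $h$ from the boundary. The point is that only the normal component of
$\phi$ contributes a term of order $1/h$.

\begin{Le} \label{l2}
Suppose that $\phi$ has zero flux through every component of $\partial\Omega$, and put $a=[\phi\cdot n]$. There
are positive constants $h_0,c',c''$ with the following property. For $0<h\le h_0$ there exist a smooth solenoidal
field $V_h$ and a smooth function $q_h$ in $\Omega$ such that $(V_h,q_h)=(w,q)$ for $d<c'h$, $(V_h,q_h)=0$ for
$d>c''h$, and
\begin{equation} \label{b4}
|V_h|+h^2\,|\Delta V_h-\nabla q_h|\le c\,(M+a/h)\quad\mbox{in }\Omega .
\end{equation}
\end{Le}

P r o o f. By the Hahn-Banach theorem there is a field $G\in L_\infty(\partial\Omega)^3$ such that $|G|\le a$ and
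$\int_{\partial\Omega}\chi\,\phi\cdot n\,d\sigma=\int_{\partial\Omega}G\cdot\nabla\chi\,d\sigma$ for all smooth
$\chi$. We set $f=\nabla\cdot(\eta_hw)=w\cdot\nabla\eta_h$ and, for smooth fields $X$,
\[
\Lambda(X)=\int_{\partial\Omega}G\cdot X\,d\sigma-\int_\Omega\eta_h\,w\cdot X\,dx .
\]
Formula (\ref{b1}), applied to $\eta_h\chi$, shows that $\int_\Omega f\chi\,dx=\Lambda(\nabla\chi)$.

We split $f$ into localized pieces of mean value zero. Let $\{x_i\}$ be a maximal $h$-separated subset of
$\partial\Omega$. Choose $\chi_i\in C_0^\infty(B(x_i,4h))$ such that $|\nabla^k\chi_i|\le c_kh^{-k}$ and
$\sum\chi_i=1$ in a neighborhood of $\{x\in{\mathbb R}^3:d(x)\le h\}$. We evaluate $\Lambda$ on the Whitney forms
of this partition of unity:
\[
m_{ij}=\Lambda(\chi_j\nabla\chi_i-\chi_i\nabla\chi_j),\qquad
m_i=\sum_jm_{ij}=\Lambda(\nabla\chi_i)=\int_\Omega f\chi_i\,dx .
\]
Then $m_{ij}=-m_{ji}$, $|m_{ij}|\le c\,(ah+Mh^2)$, and $m_{ij}=0$ for $|x_i-x_j|\ge8h$. Let $\beta_i$ be a smooth
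function with integral 1, supported in $\Omega\cap B(x_i,h)\cap\{d\ge ch\}$, such that
$|\nabla^k\beta_i|\le c_kh^{-3-k}$. By the antisymmetry of $m_{ij}$,
\[
f=\sum_if_i,\qquad f_i=\chi_if-m_i\beta_i+\frac12\sum_jm_{ij}\,(\beta_i-\beta_j).
\]
Each $f_i$ has integral zero and is supported in $\Omega\cap B(x_i,9h)\cap\{d\ge ch\}$. By (\ref{b2}),
$|\nabla^kf_i|\le c_kh^{-1-k}(M+a/h)$.

A bi-Lipschitz chart shows that the support of $f_i$ is covered by a chain of boundedly many balls in $\Omega$.
Their radii and their distances from $\partial\Omega$ are comparable to $h$, and the intersection of two
consecutive balls contains a ball of radius comparable to $h$. Hence $f_i$ is a sum of boundedly many functions
with integral zero, each supported in one ball and obeying the same bounds as $f_i$. We solve the divergence
equation in each ball by Bogovski\u{\i}'s operator. It preserves $C_0^\infty$ and, in the unit ball, is bounded
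from $\mathring W^{2,4}$ to $\mathring W^{3,4}\subset C^2$ (see \cite[Sect.~III.3]{Galdi}). This gives fields
$Z_i\in C_0^\infty(\Omega\cap B(x_i,ch))$, supported in a layer $c'h\le d\le c''h$, such that
\[
\nabla\cdot Z_i=f_i,\qquad |Z_i|+h^2|\nabla^2Z_i|\le c\,(M+a/h).
\]
Their supports have bounded overlap. We may assume that $c'\le1/2$ and $c''\ge1$, and we put
$V_h=\eta_hw-\sum Z_i$, $q_h=\eta_hq$. Then
\[
\Delta V_h-\nabla q_h=2(\nabla\eta_h\cdot\nabla)\,w+w\,\Delta\eta_h-q\,\nabla\eta_h-\sum_i\Delta Z_i ,
\]
and (\ref{b4}) follows from (\ref{b2}). \hfill $\Box$

\section{An estimate for general solutions of the Navier-Stokes system}

By a solution of (\ref{a1}) we mean a field $v=w+u$, where $w$ is given by (A), $u\in{\cal H}$, and
\begin{equation} \label{c1}
\nu\int_\Omega\nabla u:\nabla Z\,dx=\int_\Omega v\cdot(v\cdot\nabla)\,Z\,dx\quad\mbox{for all }Z\in{\cal H}.
\end{equation}
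This is the class treated in \cite{MR}. It contains all weak solutions with finite Dirichlet integral and bounded
boundary values. The field $v/\nu$ solves the problem with viscosity 1 and data $\phi/\nu$. It therefore suffices
to prove the upper bounds for $\nu=1$. In that case (\ref{a3}) and Lemma \ref{l1} imply
\begin{equation} \label{c2}
\|v\|_\infty\le c\,\big(M+\|V\|_\infty^2+\|\nabla U\|_2^2\big)\quad\mbox{whenever } v=V+U,\ U\in{\cal H}.
\end{equation}

Let $\Gamma_1,\ldots,\Gamma_m$ be the inner components of $\partial\Omega$, if there are any. We fix a point
$x^{(k)}$ in the cavity bounded by $\Gamma_k$ and set
\[
\Phi_k=\int_{\Gamma_k}\phi\cdot n\,d\sigma,\qquad H(x)=\sum_{k=1}^m\Phi_k\,\nabla\frac1{4\pi|x-x^{(k)}|}\,.
\]
Then $\phi-H$ has zero flux through every component of $\partial\Omega$. If all $\Phi_k$ vanish, then $H=0$.

\begin{Th} \label{t1}
There exist positive constants $\kappa,c_0,c_1$, depending only on $\Omega$, with the following property. If
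$\sum|\Phi_k|\le\kappa\nu$, then every solution of {\em (\ref{a1})} satisfies
\[
\|v\|_{L_\infty(\Omega)}\le c_0\,M\,\Big(1+\frac M\nu\Big)^2e^{c_1a/\nu},\qquad\mbox{where }\ a=[(\phi-H)\cdot n].
\]
Moreover, $a\le c\,\|\phi\cdot n\|_{L_2(\partial\Omega)}$, so that {\em (\ref{a5})} holds.
\end{Th}

P r o o f. The last assertion follows from (\ref{b3}), because
$|H|\le c\sum|\Phi_k|\le c\|\phi\cdot n\|_{L_2(\partial\Omega)}$ on $\overline\Omega$. In particular, $a\le cM$.

Let $\nu=1$ and $0<\kappa\le\min(1,h_0)$. Then $|H|\le c\min(M,\kappa)$. The pair $(w-H,q)$ solves the Stokes
problem with the data $\phi-H$. Let $V_h,q_h$ be given by Lemma \ref{l2} for these data. We denote by $N$ the
smallest integer greater than $a/\kappa$ and put
\[
h_j=\frac{2^{-j}\kappa}{1+M}\,,\qquad V=H+\frac1N\sum_{j=1}^NV_{h_j},\qquad
R=\frac1N\sum_{j=1}^N\big(\Delta V_{h_j}-\nabla q_{h_j}\big).
\]
We have $d\,|V_{h_j}|\le c\,(Mh_j+a)$ in the layer $c'h_j\le d\le c''h_j$, and $d\,|V_{h_j}|\le cMh_j$ outside it.
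Every point lies in boundedly many of these layers. Therefore
\begin{equation} \label{c3}
\|d\,V\|_\infty\le c\,(\kappa+Mh_1+a/N)\le c\,\kappa
\end{equation}
with $c$ independent of $\kappa$.

The field $w-V$ is solenoidal and belongs to $C_0^\infty(\Omega)^3$. Furthermore, $-\Delta(w-V)-R$ is the gradient
of the function $N^{-1}\sum q_{h_j}-q\in C_0^\infty(\Omega)$. We insert $U=v-V=u+(w-V)\in{\cal H}$ as a test field
in (\ref{c1}). Since $\int_\Omega U\cdot(v\cdot\nabla)\,U\,dx=0$, we obtain
\[
\|\nabla U\|_2^2=\int_\Omega\Big(R\cdot U+V\cdot(V\cdot\nabla)\,U+V\cdot(U\cdot\nabla)\,U\Big)\,dx .
\]
By (\ref{c3}) and Hardy's inequality, the last term contributes at most $c\kappa\|\nabla U\|_2^2$. We fix $\kappa$
so that $c\kappa\le1/2$. Then
\begin{equation} \label{c4}
\|\nabla U\|_2\le c\,\big(\|d\,R\|_2+\|V\|_4^2\big).
\end{equation}

From $a\le cM$ and $a\le N$ it follows that
\[
M+a/h_j\le M+c\,2^N(a+aM)\le c\,4^NM\quad\mbox{for }j\le N .
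\]
Hence $\|V\|_\infty\le c\,4^NM$. The support of $(V_{h_j},q_{h_j})$ has volume at most $ch_j$, so (\ref{b4}) gives
\begin{eqnarray*}
\|d\,R\|_2&\le&c\,4^NM\,h_N^{-1/2}\ \le\ c\,8^NM\,(1+M)^{1/2},\\
\|V\|_4^2&\le&c\,\|H\|_\infty^2+c\,16^NM^2h_1^{1/2}\ \le\ c\,16^NM\,(1+M)^{1/2}.
\end{eqnarray*}
By (\ref{c4}) and (\ref{c2}),
\[
\|v\|_\infty\le c\,M+c\,256^NM^2(1+M)\le c\,256^NM\,(1+M)^2 .
\]
Since $N\le1+a/\kappa$, this is the required estimate. \hfill $\Box$

\section{A polynomial estimate for axially symmetric solutions}

Let $r,\theta,z$ be cylindrical coordinates. A field $u$ is axially symmetric if its components $u_r,u_\theta,u_z$
do not depend on $\theta$. Its meridional part $\tilde u=u_re_r+u_ze_z$ is the mean of $u$ and its mirror image in
a plane through the axis. Hence $\tilde u$ and $u_\theta e_\theta$ inherit the smoothness and the derivative
bounds of $u$, and they are solenoidal if $u$ is. We also recall that $u_r^2+u_\theta^2\le r^2|\nabla u|^2$.

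\begin{Th} \label{t2}
Let $\Omega$ be invariant under rotations about the $z$-axis, and let $\phi$ have zero flux through every component
of $\partial\Omega$. Then every axially symmetric solution of {\em (\ref{a1})} satisfies {\em (\ref{a6})} with a
constant depending only on $\Omega$.
\end{Th}

P r o o f. Let $\nu=1$. By Theorem \ref{t1} we may assume that $M\ge1$. The difference of $w$ and any of its
rotations is a solution of the homogeneous Stokes system in ${\cal H}$, and hence is zero. Thus $w$ and $u$ are
axially symmetric. In view of (\ref{c2}), it suffices to show that $J=\|\nabla u\|_2\le cM^{9/2}$. We suppose
that $J>0$.

By (\ref{c2}), $v$ is bounded, and so it is smooth in $\Omega$. By (B), the extension of $u$ by zero is continuous
in ${\mathbb R}^3$. The function $rv_\theta$ vanishes on the axis and satisfies
$(\Delta-2r^{-1}\partial_r-v\cdot\nabla)(rv_\theta)=0$ off the axis. The maximum principle gives
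$|rv_\theta|\le cM$, and therefore
\begin{equation} \label{d1}
|ru_\theta|\le c\,M .
\end{equation}

{\em 1. Stream functions.} The fields $re_\theta\times u$ and $re_\theta\times w$ are curl-free in ${\mathbb R}^3$
and in $\Omega$, respectively. Thus $re_\theta\times u=\nabla\psi$, where $\psi\in C^1({\mathbb R}^3)$ vanishes
near infinity and on the axis. The set $P$ of values of $\psi$ on ${\mathbb R}^3\setminus\Omega$ is finite, with
at most $m+1$ elements, and it contains 0.

The integral of $re_\theta\times w$ over a closed curve is proportional to the flux of $w$ through the surface
obtained by rotating the curve. This flux is zero by assumption. Hence $re_\theta\times w=\nabla b$ in $\Omega$.
Any two points of $\Omega$ are joined in $\Omega$ by a path of bounded length, so we can achieve
$|b|+|\nabla b|\le cM$.

Let $0<\delta<1/2$ and $\lambda=\delta J$. We put
\[
I=\{t:\mbox{dist}(t,P)<\lambda\},\qquad E=\{x\in\Omega:\psi(x)\in I\},\qquad
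\tau(x)=\int_0^{\psi(x)}{\bf 1}_I(t)\,dt .
\]
Then $\nabla\tau={\bf 1}_E\nabla\psi$ and $|\tau|\le\min(c\lambda,|\psi|)$. Since $|\nabla\psi|=r|\tilde u|$,
integration by parts gives
\begin{equation} \label{d2}
\int_Er^2|\tilde u|^4\,dx=-\int_\Omega\tau\,\nabla\cdot\big(|\tilde u|^2\,re_\theta\times u\big)\,dx
 \le c\,\lambda J^3 .
\end{equation}
In the same way,
\[
\int_E|\tilde u|^2\,dx=\int_\Omega\nabla\tau\cdot\frac{e_\theta\times u}{r}\,dx
 =\int_\Omega\frac\tau r\,e_\theta\cdot\mbox{rot}\,u\,dx\le c\,J\,\|\tau/r\|_2 .
\]
There is no contribution from the axis, because $\tau=O(r^2)$. The Cauchy-Schwarz inequality yields
$\psi(r,z)^2\le r^2\int_0^\infty|u(t,z)|^2\,t\,dt$. Hence $\|\psi/r\|_2\le cJ$, and the integral of $\psi^2/r^2$
over $\{r<\delta\}$ is at most $c\delta^2J^2$. For $r>\delta$ we use $|\tau|\le c\lambda$. This gives
$\|\tau/r\|_2\le c\,\delta|\log\delta|^{1/2}J$, and consequently
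\begin{equation} \label{d3}
\|\tilde u\|_{L_2(E)}\le c\,\delta^{1/2}|\log\delta|^{1/4}J\le c\,\delta^{3/7}J .
\end{equation}

{\em 2. A test field.} Choose a smooth function $\chi$ on ${\mathbb R}$ such that $0\le\chi\le1$, $\chi=0$ near $P$,
$\chi=1$ outside $I$, and $|\chi^{(k)}|\le c\lambda^{-k}$ for $k=1,2$. For $0<h\le h_0$ we set
\[
Z=\tilde Z+(1-\eta_h)\,w_\theta e_\theta,\qquad \tilde Z=\chi(\psi)\,\tilde w+b\,\chi'(\psi)\,\tilde u .
\]
This field belongs to $C_0^\infty(\Omega)^3$. It is solenoidal, since $\tilde u\cdot\nabla\psi=0$ and
$\tilde w\cdot\nabla\psi+\tilde u\cdot\nabla b=0$. By (\ref{b2}),
\[
|\nabla\tilde Z|\le cM\Big(\frac{\chi(\psi)}d+\frac{|\tilde u|+|\nabla\tilde u|}\lambda
 +\frac{r|\tilde u|^2}{\lambda^2}\,{\bf 1}_E\Big).
\]
We use Hardy's inequality for $\chi(\psi)$, the bound $\chi(\psi)\le c|\psi|/\lambda$, and (\ref{d2}). The result is
\begin{equation} \label{d4}
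\|\nabla Z\|_2\le cM\,(\delta^{-3/2}+h^{-1/2}),\qquad \|Z\|_2+\|Z_r/r\|_2\le cM/\delta .
\end{equation}

{\em 3. The energy estimate.} We insert $u+Z$ in (\ref{c1}) and integrate by parts:
\begin{eqnarray*}
J^2&=&\int_\Omega(w-Z)\cdot(u\cdot\nabla)\,u\,dx-\int_\Omega\nabla u:\nabla Z\,dx\\
&&+\int_\Omega w\cdot(w\cdot\nabla)(u+Z)\,dx-\int_\Omega Z\cdot\big((w\cdot\nabla)\,u+(u\cdot\nabla)\,w\big)\,dx .
\end{eqnarray*}
By (\ref{b2}) and Hardy's inequality, the last three integrals are bounded by
\[
c\,(J+M^2)\,\|\nabla Z\|_2+c\,M^2J+c\,MJ\,\|Z\|_2 .
\]
In the first integral, the azimuthal part $\eta_hw_\theta e_\theta$ of $w-Z$ contributes at most $cMhJ^2$, again
by Hardy's inequality. The meridional part of $(u\cdot\nabla)\,u$ equals
\[
\tfrac12\nabla|\tilde u|^2+\mbox{rot}\,\tilde u\times\tilde u-r^{-1}u_\theta^2\,e_r .
\]
The gradient is orthogonal to the solenoidal field $\tilde w-\tilde Z$. The second term is pointwise orthogonal to
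$\tilde u$. By (\ref{d3}), it contributes
\[
\int_\Omega\big(1-\chi(\psi)\big)\,\tilde w\cdot(\mbox{rot}\,\tilde u\times\tilde u)\,dx\le c\,M\delta^{3/7}J^2 .
\]
For the third term, (\ref{d1}) gives
\[
\int_\Omega\big(|w_r|+|Z_r|\big)\frac{u_\theta^2}r\,dx
\le cM^{3/2}\int_\Omega\Big|\frac{u_\theta}r\Big|^{3/2}dx+cM\,\Big\|\frac{Z_r}r\Big\|_2\,\Big\|\frac{u_\theta}r\Big\|_2
\le cM^{3/2}J^{3/2}+\frac{cM^2J}\delta\,.
\]
We now take $h=\delta^{3/7}=\varepsilon/M$, where $\varepsilon$ is so small that the terms containing $J^2$ are
absorbed by the left-hand side. Then $\|\nabla Z\|_2+M^2/\delta\le cM^{9/2}$ by (\ref{d4}), and we arrive at
\[
J^2\le c\,\big(M^{9/2}J+M^{13/2}+M^{3/2}J^{3/2}\big).
\]
Thus $J\le cM^{9/2}$. \hfill $\Box$

\section{Solutions with large maximum modulus}

We first take $\nu=1$ and work in a cylinder of large size $\ell$. We seek the velocity in the form
\begin{equation} \label{e1}
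v_r=-r\,\partial_z\Psi,\qquad v_\theta=r\,\Theta,\qquad v_z=2\Psi+r\,\partial_r\Psi .
\end{equation}
We regard $\Theta$ and $\Psi$ as functions of $(y,z)\in{\mathbb R}^4\times{\mathbb R}$ with $r=|y|$. From now on,
$\Delta$ is the Laplacian in ${\mathbb R}^5$, and
\[
T(\Psi)=-(\partial_z\Psi)\,y\cdot\nabla_y+(2\Psi+y\cdot\nabla_y\Psi)\,\partial_z,\qquad
B(\Psi,\Theta)=T(\Psi)\Theta-2\Theta\,\partial_z\Psi .
\]
The equations for the azimuthal velocity and vorticity are (see, e.g., \cite{HL})
\begin{equation} \label{e2}
\Delta\Theta=B(\Psi,\Theta),\qquad \Delta^2\Psi=T(\Psi)\Delta\Psi+\partial_z(\Theta^2).
\end{equation}
If they hold in a cylinder, then (\ref{e1}) solves the Navier-Stokes system there with some pressure.

Fix $0<\gamma<1/4$. We substitute
\[
\Theta=\ell^\gamma f,\qquad \Psi=z/\ell+\mu\,\psi,\qquad\mbox{where }\ \mu=\ell^{2\gamma-1/2},
\]
and introduce the operators $A=\Delta+\ell^{-1}(y\cdot\nabla_y-2z\,\partial_z)$ and $A_1=A+2/\ell$. Then
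(\ref{e2}) becomes
\[
{\cal N}(f,\psi):=\Big(A_1f-\mu\,B(\psi,f),\ \ A\Delta\psi-\ell^{1/2}\partial_z(f^2)-\mu\,T(\psi)\Delta\psi\Big)=0 .
\]
The Burgers vortex is the solution $(f_*,0)$, where
\[
f_*=\ell^{1/2}\,r^{-2}\big(1-e^{-r^2/(2\ell)}\big).
\]
The linearization of ${\cal N}$ at this solution is
\[
{\cal L}(g,\psi)=\big(A_1g+\mu\zeta\,\partial_z\psi,\ \ A\Delta\psi-2\ell^{1/2}f_*\,\partial_zg\big),\qquad
\zeta=r\,\partial_rf_*+2f_*=\ell^{-1/2}e^{-r^2/(2\ell)} .
\]
We are going to modify the Burgers vortex so that $f$ vanishes for $z=\pm\ell$.

Let $Q=\{|y|\le R_0\ell,\ |z|\le\ell\}$ with a fixed $R_0\ge1$, and let $\rho=\ell^{1/2}+\ell^{-1/2}r^2$. All
functions below are radial in $y$. For $0\le\lambda\le1/2$ we use the weighted H\"older norms
\[
\|g\|_{k,\lambda}=\sup_{x=(y,z)\in Q}\rho(y)\,e^{\lambda(\ell-|z|)}\,\|g\|_{C^{k,1/2}(\{x'\in Q:\,|x'-x|<1\})} .
\]
The spaces ${\cal X}_\lambda$ and ${\cal Y}_\lambda$ consist of pairs whose first component is even and whose
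second component is odd in $z$. Their norms are $\|g\|_{2,\lambda}+\|\psi\|_{4,\lambda}$ and
$\|F_1\|_{0,\lambda}+\|F_2\|_{0,\lambda}$, respectively. In this section the constants may depend on $R_0$,
$\gamma$ and $\lambda$, but not on $\ell$, and $\ell$ is assumed to be sufficiently large.

The function $f_*$ is comparable to $1/\rho$, and $\|f_*\|_{2,0}\le c$. Since $\rho\ge\max(\ell^{1/2},r)$, we have
\begin{equation} \label{e3}
\begin{array}{c}
\|B(\psi,g)\|_{0,\lambda}\le c\,\|\psi\|_{4,\lambda'}\|g\|_{2,\lambda''},\qquad
\|T(\psi)\Delta\hat\psi\|_{0,\lambda}\le c\,\|\psi\|_{4,\lambda'}\|\hat\psi\|_{4,\lambda''},\\[1ex]
\ell^{1/2}\|\partial_z(g\hat g)\|_{0,\lambda}\le c\,\|g\|_{2,\lambda'}\|\hat g\|_{2,\lambda''}
\end{array}
\end{equation}
for $\lambda\le\lambda'+\lambda''$. On any ball of radius $c\ell$ about the origin, the coefficients of $A$ and
${\cal L}$ and their derivatives are bounded uniformly in $\ell$. Hence the constants in local Schauder estimates
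do not depend on $\ell$.

We need two solvability results. The first concerns right-hand sides concentrated near $z=\pm\ell$.

\begin{Le} \label{l3}
Let $0<\lambda\le1/2$. There are linear operators $S_1$, acting on functions even in $z$, and $S_2$, acting on
functions odd in $z$, which preserve parity and satisfy
\[
A_1S_1F=F,\qquad S_1F|_{z=\pm\ell}=0,\qquad A\Delta S_2F=F,
\]
\[
\|S_1F\|_{2,\lambda/4}\le c\,\|F\|_{0,\lambda},\qquad \|S_2F\|_{4,\lambda/32}\le c\,\|F\|_{0,\lambda}.
\]
\end{Le}

P r o o f. Let $A'$ be either $A$ or $A_1$. We extend $F$ by reflection in $r$ to
$Q'=\{|y|<R_0\ell+2,\ |z|<\ell\}$ and solve $A'g=F$ in $Q'$, $g=0$ on $\partial Q'$. For a suitable constant $C$,
the function $b_0=C\ell^{3/2}f_*-1$ satisfies
\begin{equation} \label{e4}
1\le b_0\le c\,\ell,\qquad A'b_0\le-2/\ell\quad\mbox{in }Q' .
\end{equation}
Hence the maximum principle holds for $A'$, and the problem is uniquely solvable. For
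$b_1=\rho^{-1}e^{-\lambda\ell}\cosh\lambda z$ we find
\[
A'b_1=\big(\lambda^2-2\lambda\ell^{-1}z\tanh\lambda z+O(1/\ell)\big)\,b_1 .
\]
So $A'b_1\le-\lambda b_1/4$ for $|z|\ge\ell/2$, and $A'b_1\le b_1\le e^{-\lambda\ell/2}$ for $|z|\le\ell/2$.
Consequently, the function $b_2=b_1+\ell e^{-\lambda\ell/2}b_0$ satisfies
\[
A'b_2\le-\lambda b_1/4,\qquad 0<b_2\le c\,\rho^{-1}e^{-\lambda(\ell-|z|)/4}.
\]
Comparison with $b_2$ and Schauder estimates up to the faces $z=\pm\ell$ give
$\|g\|_{2,\lambda/4}\le c\|F\|_{0,\lambda}$. This provides $S_1$ and a right inverse of $A$.

To obtain $S_2$, it now suffices to solve $\Delta\psi=F$ for odd $F$ with the bound
$\|\psi\|_{4,\lambda/8}\le c\|F\|_{2,\lambda}$, and to use this with $\lambda/4$ in place of $\lambda$. We employ a
variant of Faddeev's fundamental solution \cite{Fad}. Let $\chi$ be a smooth radial function on ${\mathbb R}^4$,
equal to 1 for $|\xi|\le\lambda/4$ and to 0 for $|\xi|\ge\lambda/3$. We define $E$ by its Fourier transform in $y$:
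\[
\hat E(\xi,z)=\frac{\chi(\xi)\,e^{|\xi|z}-e^{-|\xi||z|}}{2|\xi|}
=-\big(1-\chi(\xi)\big)\frac{e^{-|\xi||z|}}{2|\xi|}+\chi(\xi)\,\frac{\sinh(|\xi|\max(z,0))}{|\xi|}\,.
\]
The first expression shows that $E$ differs from the usual fundamental solution of $\Delta$ by a harmonic function.
Both terms of the second expression are smooth in $\xi$, and integration by parts gives
\begin{equation} \label{e5}
|E(y,z)|\le c\,(1+|y|)^{-8}\big(e^{\lambda z/8}+e^{\lambda z/2}\big)\quad\mbox{for }|y|^2+z^2\ge1 .
\end{equation}
Let $\|F\|_{2,\lambda}=1$. We extend $F$, with its symmetries and with comparable local norms, to a function
supported in the unit neighborhood of $Q$. Let $F^+=\vartheta(z)F$, where $\vartheta$ is smooth,
$\vartheta(z)+\vartheta(-z)=1$, and $\vartheta=0$ for $z<-1$. Then $|F^+|\le c\rho^{-1}e^{\lambda(z-\ell)}$, and
$F^+=0$ for $z>\ell+1$. From (\ref{e5}) and the inequality $\rho(y)\le2\rho(y')(1+|y-y'|^2)$ we obtain
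\[
|E*F^+|\le c\,\rho^{-1}e^{\lambda(z-\ell)/8}\quad\mbox{for }z\le\ell+2 .
\]
The function $\psi(y,z)=(E*F^+)(y,z)-(E*F^+)(y,-z)$ solves $\Delta\psi=F$. Interior Schauder estimates give the
required bound. \hfill $\Box$\\

The second result concerns the whole operator ${\cal L}$. As in the stability theory of Gallay and Maekawa
\cite{GM}, we exploit the damping which the strain exerts on derivatives in the axial direction.

\begin{Le} \label{l4}
The operator ${\cal L}:{\cal X}_0\to{\cal Y}_0$ has a linear right inverse ${\cal R}$ with
$\|{\cal R}\|\le\ell^{\,k}$, where $k>0$ does not depend on $\ell$.
\end{Le}

P r o o f. Let $(F_1,F_2)\in{\cal Y}_0$ have norm 1. We solve $A_1g_1=F_1$ in $Q'$ as above. By (\ref{e4}),
$\|g_1\|_{2,0}$ is bounded by a power of $\ell$. It remains to solve ${\cal L}(g,\psi)=(0,F)$, where
$F=F_2+2\ell^{1/2}f_*\partial_zg_1$. We extend $F$, keeping it odd, to a H\"older function supported in the unit
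neighborhood of $Q$.

We have $\partial_zA_1=A\,\partial_z$ and $\partial_zA=(A-2/\ell)\,\partial_z$. The equations for
$\alpha=\partial_zg$ and $\beta=\partial_z\psi$ are therefore
\begin{equation} \label{e6}
A\alpha+\mu\zeta\,\partial_z\beta=0,\qquad (A-2/\ell)\Delta\beta-2\ell^{1/2}f_*\,\partial_z\alpha=\partial_zF .
\end{equation}
We solve them in $\mathring W^{1,2}({\cal B})\times\mathring W^{2,2}({\cal B})$, where ${\cal B}$ is the ball of
radius $(R_0+3)\ell$ about the origin. Consider the weight
\[
\omega=\frac{2\ell^{1/2}f_*}{\mu\zeta}=\frac{2\ell^{3/2}}\mu\,\frac{e^{r^2/(2\ell)}-1}{r^2}\ge1 .
\]
Direct calculation shows that $A^*\omega=\Delta\omega-\ell^{-1}(y\cdot\nabla_y\omega+2\omega)=0$. Hence
\[
-\int_{\cal B}\omega\,\alpha\,A\alpha=\int_{\cal B}\omega\,|\nabla\alpha|^2 .
\]
The field $(y,-2z)$ has divergence 2, and integration by parts gives
\[
\int_{\cal B}\beta\,(y\cdot\nabla_y-2z\,\partial_z)\Delta\beta
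=\int_{\cal B}\big(2|\nabla_y\beta|^2-|\partial_z\beta|^2\big).
\]
We test the two equations (\ref{e6}) with $-\omega\alpha$ and $\beta$ and add the results. The coupling terms
cancel by the choice of $\omega$. The quadratic form on the left-hand side equals
\[
\int_{\cal B}\Big(\omega|\nabla\alpha|^2+|\Delta\beta|^2
 +\ell^{-1}\big(4|\nabla_y\beta|^2+|\partial_z\beta|^2\big)\Big).
\]
By the Lax-Milgram lemma and Friedrichs' inequality, (\ref{e6}) has a unique solution, and its norm is bounded by a
power of $\ell$. By uniqueness, $\alpha$ and $\beta$ are radial in $y$, $\alpha$ is odd and $\beta$ is even in $z$.
Interior elliptic estimates bound the $C^{3,1/2}$ norms of $\alpha$ and $\beta$ in a neighborhood of $Q'$ by a power
of $\ell$.

Put $g_2=\int_0^z\alpha\,dz$ and $\psi=\int_0^z\beta\,dz$. By (\ref{e6}), the distribution
$A\Delta\psi-2\ell^{1/2}f_*\partial_zg_2-F$ is independent of $z$. It is also odd, and so it vanishes. This equation
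and Schauder estimates bound $\|\psi\|_{4,0}$ by a power of $\ell$. Likewise, the function
$F_0=A_1g_2+\mu\zeta\,\partial_z\psi$ depends only on $y$. Let $g_3(y)$ solve $A_1g_3=-F_0$ for $|y|<R_0\ell+2$ with
zero boundary values. Again (\ref{e4}) gives solvability and a bound by a power of $\ell$. The pair
${\cal R}(F_1,F_2)=(g_1+g_2+g_3,\psi)$ has the required properties. \hfill $\Box$

\begin{Th} \label{t3}
Let $\Omega=D\times(-1,1)$, where $D$ is a disk centered at the origin or a polygon containing the origin in its
interior, and let $0<\gamma<1/4$. There is a constant $c>0$ such that, for every sufficiently small $\nu$, the
Navier-Stokes system has a solution $v\in C^2(\overline\Omega)^3$ with
\[
\max_{\partial\Omega}|v|\le1,\qquad \max_{\overline\Omega}|v|\ge c\,\nu^{-\gamma}.
\]
This solution is the restriction to $\Omega$ of an axially symmetric field.
\end{Th}

P r o o f. Choose $R_0\ge1$ such that $D\subset\{r<R_0\}$. Let $Y=(g,\psi)$ lie in the unit ball of ${\cal X}_0$,
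and put $f=f_*+g$. We first attach boundary layers to $(f,\psi)$. Starting from
\[
f_0=\big(1-e^{z^2/\ell-\ell}\big)f,\qquad \psi_0=\psi,
\]
we define recursively
\begin{eqnarray*}
{\cal D}_j&=&({\cal D}_j^1,{\cal D}_j^2)\ =\ {\cal N}(f_j,\psi_j)-{\cal N}(f,\psi),\\
f_{j+1}&=&f_j-S_1{\cal D}_j^1,\\
\psi_{j+1}&=&\psi_j-S_2\big({\cal D}_j^2-\ell^{1/2}\partial_z(f_{j+1}^2-f_j^2)\big).
\end{eqnarray*}
Here $S_1$ and $S_2$ are the operators of Lemma \ref{l3} with $\lambda=\lambda_j$ and $\lambda=\lambda_j/4$,
respectively, where $\lambda_j=128^{-j}/2$. All $f_j$ vanish for $z=\pm\ell$. We claim that
\begin{equation} \label{e7}
\|(f_j-f,\psi_j-\psi)\|_{{\cal X}_{\lambda_j}}\le c_j,\qquad \|{\cal D}_j\|_{{\cal Y}_{\lambda_j}}\le c_j\,\mu^j .
\end{equation}
For $j=0$ this follows from (\ref{e3}), since $z^2/\ell-\ell\le|z|-\ell$ in $Q$. Suppose that (\ref{e7}) holds for
some $j$. By Lemma \ref{l3} and (\ref{e3}), the increment $(f_{j+1}-f_j,\psi_{j+1}-\psi_j)$ has norm at most
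$c\mu^j$ in ${\cal X}_{\lambda_{j+1}}$. By construction,
\[
{\cal D}_{j+1}=-\mu\,\Big(B(\psi_{j+1},f_{j+1})-B(\psi_j,f_j),\ \
 T(\psi_{j+1})\Delta\psi_{j+1}-T(\psi_j)\Delta\psi_j\Big).
\]
Thus (\ref{e3}) gives (\ref{e7}) for $j+1$.

Since $\gamma<1/4$, we can fix $j$, independent of $\ell$, such that $\mu^j\le\ell^{-2k-2}$, where $k$ is the number
in Lemma \ref{l4}. The map $Y\mapsto{\cal D}_j(Y)\in{\cal Y}_0$ is a polynomial whose degree depends only on $j$,
and it is bounded by $c_j\mu^j$ on the unit ball. Markov's inequality on straight lines shows that its Lipschitz
constant on the ball of radius $1/2$ is at most $c\mu^j$. Furthermore,
\[
{\cal N}(f_j,\psi_j)={\cal L}Y+{\cal Q}(Y)+{\cal D}_j(Y),
\]
where the quadratic map ${\cal Q}:{\cal X}_0\to{\cal Y}_0$ is bounded uniformly in $\ell$ by (\ref{e3}). For large
$\ell$, the map $Y\mapsto-{\cal R}\big({\cal Q}(Y)+{\cal D}_j(Y)\big)$ is therefore a contraction of the ball
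$\|Y\|_{{\cal X}_0}\le\ell^{-k-1}$ into itself. At its fixed point, ${\cal N}(f_j,\psi_j)=0$.

Let $v$ be the field (\ref{e1}) with $\Theta=\ell^\gamma f_j$ and $\Psi=z/\ell+\mu\psi_j$. It is a $C^2$ solution
with viscosity 1 in the closure of the dilated domain $\ell\Omega$. By (\ref{e7}),
$\|f_j\|_{2,0}+\|\psi_j\|_{4,0}\le c$. Hence $|v_r|+|v_z|\le c$ everywhere. The component $v_\theta$ vanishes for
$z=\pm\ell$. On the lateral boundary we have $r\ge c\ell$, and so
$|v_\theta|\le c\,\ell^\gamma r/\rho\le c\,\ell^{\gamma-1/2}$. Thus $|v|\le C$ on the boundary of $\ell\Omega$, with
$C$ independent of $\ell$. On the other hand, for $r=\ell^{1/2}$ and $z=0$,
\[
v_\theta=\ell^\gamma\Big(1-e^{-1/2}+O(\ell^{-k-1})+O(e^{-\lambda_j\ell})\Big)\ge\ell^\gamma/3 .
\]
The field $C^{-1}v(\ell x)$ solves the Navier-Stokes system in $\Omega$ with viscosity $\nu=(C\ell)^{-1}$ and has
the asserted properties. \hfill $\Box$

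\end{document}
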